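# Breuil–Kisin $G_K$-modules and finite height for an arbitrary Frobenius lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Frobenius lift $\varphi(u)=u^p$, Gao proved that Breuil–Kisin $G_K$-modules classify semistable lattices and that representations of finite height are potentially semistable. We extend the classification to every Frobenius lift. The same definition classifies semistable lattices if $\varphi(u)/u^p$ is a unit, and crystalline lattices otherwise. We show that finite height implies de Rham exactly when the associated tower is non-abelian over $K^{\rm ur}$. For odd $p$ and every $K$, we give an explicit lift for which finite height is equivalent to being crystalline.

## 1. Introduction

### Setting

Let $k$ be a perfect field of characteristic $p$, and let $\sigma$ be the Frobenius of $K_0=W(k)[1/p]$. Let $K/K_0$ be totally ramified of degree $e$, with a uniformizer $\pi$ whose minimal polynomial is $E$. Put $C=\widehat{\overline K}$ and $A_{\inf}=W(\mathcal O_{C^\flat})$. We have the usual maps $\theta:A_{\inf}\to\mathcal O_C$ and $\nu:A_{\inf}\to\breve W=W(\bar k)$.

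Let $\mathfrak S=W(k)[[u]]$. Fix **any** $f\in u\mathfrak S$ with $f\equiv u^p \pmod p$, and extend $\sigma$ to $\mathfrak S$ by $\varphi(u)=f$. (Every Frobenius lift satisfies $f(0)=0$ after a translation of $u$.) Write
$$f=u^ah,\qquad h(0)\ne0 .$$
Then $1\le a\le p$, and $a=p$ exactly when $h$ is a unit.

Choose topologically nilpotent $\pi_n\in\overline K$ with $\pi_0=\pi$ and $(\sigma^{-n}f)(\pi_n)=\pi_{n-1}$. The field $K_n=K(\pi_n)$ is totally ramified of degree $p^n$ over $K$, with uniformizer $\pi_n$. Put $K_\infty=\bigcup K_n$ and $G_\infty=G_{K_\infty}$. There is a unique $W(k)$-linear, $\varphi$-equivariant embedding $\mathfrak S\subset A_{\inf}$ with $\theta(\varphi^{-n}u)=\pi_n$. The stabilizer of $u$ is $G_\infty$, and $E$ generates $\ker\theta$; compare [CD, CL].

A *Breuil–Kisin module* is a finite free $\mathfrak S$-module $\mathfrak M$ with an isomorphism $\varphi^*\mathfrak M[1/E]\simeq\mathfrak M[1/E]$. Put
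$$\widehat{\mathfrak M}=\mathfrak M\otimes_{\mathfrak S}A_{\inf},\qquad T(\mathfrak M)=(\mathfrak M\otimes_{\mathfrak S}W(C^\flat))^{\varphi=1}.$$
A $p$-adic representation $V$ of $G_K$ has *finite height* if $V|_{G_\infty}\simeq T(\mathfrak M)[1/p]$ for some $\mathfrak M$.

Following Gao, a *Breuil–Kisin $G_K$-module* is a Breuil–Kisin module with a continuous semilinear $G_K$-action on $\widehat{\mathfrak M}$, commuting with $\varphi$, such that

- **(a)** $G_\infty$ fixes $\mathfrak M$;
- **(b)** $G_K$ fixes $\mathfrak M/u\mathfrak M\subset\widehat{\mathfrak M}\otimes_\nu\breve W$.

### Previous results

For $f=u^p$, Gao [Ga, Theorems 7.1.7 and 6.2.4] proved that Breuil–Kisin $G_K$-modules classify semistable lattices, and he determined the representations of finite height. This built on work of Kisin, Liu, Caruso and Ozeki. Crystalline lattices are cut out by a further congruence on the Galois action [Ga, Proposition 7.1.10]. Gee deduced that finite height for *all* Kummer towers implies semistability [Ga, Theorem 7.3.1]. A relative version of the finite height theorem appears in [Rel].

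For cyclotomic and Lubin–Tate towers there are the theories of Wach, Berger and Kisin–Ren [Wa, Be2, KR]. For polynomial $f\in\mathbb Z_p[u]$, Cais and Liu [CL] proved that crystalline representations have finite height. They point out the lack of a differential operator in this setting. Ozeki [Oz] classified crystalline lattices with weights in $[0,r]$ for such $f$. He assumes that $v_p(f'(0))>\max(r,1)$ and that no $\varphi^n(f/u)$ is a power of $E$, and he imposes a congruence over $B_{\rm cris}^+$ on the Galois action.

The prismatic classifications of Bhatt–Scholze [BS] and Du–Liu [DL1] produce Breuil–Kisin modules from crystalline or semistable lattices. To go back, they require a descent datum over the self-product of the prism, rather than only an action over $A_{\inf}$.

### New results

Call a representation *admissible* if it is semistable, when $a=p$, or crystalline, when $a<p$.

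**Theorem A.** For every $p$, $K$, $\pi$ and $f$, the functor $T$ is an equivalence from Breuil–Kisin $G_K$-modules to $G_K$-stable lattices in admissible representations.

Gao's main theorem is the case $f=u^p$. For every $f$ with $a<p$, Theorem A classifies crystalline lattices with no extra congruence and no restriction on the weights.

**Theorem B.** The following are equivalent.

1. Some representation of $G_K$ of finite height is not de Rham.
2. $K_\infty K^{\rm ur}/K^{\rm ur}$ is an abelian Galois extension.
3. $\varphi^m(h)\in E^c\,\mathfrak S^\times$ for some $m\ge0$ and $c\ge1$.

We call $(f,E)$ *special* if (3) holds. The cyclotomic tower is an example. So is $f=u^{p-1}(u-p)$ with $E=u-p$.

**Theorem C.** Suppose $(f,E)$ is not special. Then $V$ has finite height if and only if $V|_{G_{K'}}\simeq V'|_{G_{K'}}$ for some admissible representation $V'$ of $G_K$ and some finite subextension $K'$ of $K_\infty/K$ with $K'K^{\rm ur}/K$ Galois.

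In particular, if $a<p$ and $(f,E)$ is not special, a semistable non-crystalline representation never has finite height.

**Corollary D.** Let $p$ be odd and $f=u^p+pu^j$, where $1\le j\le p-1$ and $e+j\not\equiv1\pmod{p-1}$. Then a representation of $G_K$ is crystalline if and only if it has finite height.

One of $j=1,2$ always qualifies. So for odd $p$, crystallinity is detected on a single tower.

### Method

In §3 we construct, for any $f$, a connection near the boundary of the unit disc whose residues are the Sen operator. The Galois closure of $K_\infty$ need not be a $p$-adic Lie extension, so we obtain the connection by transporting the cyclotomic one. The approximation used for this adapts an idea from [BC, GP]. Overconvergence for general prisms is known when $k$ is finite [DL2], and [ALRS] gives a general framework for such connections; we use neither.

In §4 we locate the poles of the connection using the dynamics of $f$. This generalizes the Frobenius regularization of [Ga, §6.1]. The overall plan of extending a connection into the disc goes back to [Ca]. Sections 5 and 6 treat the non-special and special cases. Essential surjectivity in Theorem A rests on [BS, DL1].

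## 2. Preliminaries

Normalize $v(p)=1$. Let $\mathcal I\subset G_K$ be inertia, so $G_K=\mathcal I G_\infty$. Put $\theta_n=\theta\circ\varphi^{-n}$, $\mu=[\varepsilon]-1$ and $t=\log[\varepsilon]$, and let $\chi$ be the cyclotomic character. A breve denotes completed base change to $\breve W$.

We have $\nu(u)=0$, since $\nu(u)\in p\breve W$ satisfies $\sigma(x)=f(x)$. Given (a), condition (b) says that $\mathcal I$ acts trivially on $\widehat{\mathfrak M}\otimes_\nu\breve W$.

Let $\mathcal O_{\mathcal E}=\mathfrak S[1/u]^\wedge_p$, with residue field $F=k((\bar u))\subset C^\flat$. Then $G_F=G_\infty$, the field $F^{\rm sep}$ is dense in $C^\flat$, and $\mathcal O_{\mathcal E}\cap A_{\inf}=\mathfrak S$. For $F'/F$ finite separable, let $\mathcal E_{F'}$ be the corresponding unramified extension of $\mathcal O_{\mathcal E}[1/p]$.

We use the following known results.

**Fontaine** [Fo, A.1.2]. The functor $M\mapsto(M\otimes W(C^\flat))^{\varphi=1}$ is an equivalence from étale $\varphi$-modules over $\mathcal E_{F'}$ (or its ring of integers) to $\mathbb Q_p$-representations (or $\mathbb Z_p$-representations) of $G_{F'}$.

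**Fargues and Bhatt–Morrow–Scholze** [BMS, Lemma 4.26, Theorem 4.28]. For $T=T(\mathfrak M)$ we have
$$\widehat{\mathfrak M}[1/\varphi^{-1}(\mu)]=T\otimes A_{\inf}[1/\varphi^{-1}(\mu)].\tag{1}$$
In particular $\mathfrak M\otimes B_{\rm dR}^+=T\otimes B_{\rm dR}^+$. The functor sending a finite free Breuil–Kisin–Fargues module $L$ to the pair $(T,\,L\otimes B_{\rm dR}^+\subset T\otimes B_{\rm dR})$ is fully faithful. We apply this to $L=\varphi(\widehat{\mathfrak M})$ and write $\Xi(\mathfrak M)=\varphi(\widehat{\mathfrak M})\otimes B_{\rm dR}^+$.

**Sen** [Se]. The Sen operator $\Theta\in\operatorname{End}_C(V\otimes C)$ is functorial, is compatible with $\operatorname{Hom}$, and commutes with $G_K$. It is multiplication by $i$ on $C(i)$. It vanishes exactly when $\mathcal I$ has finite image on $V$.

**Bhatt–Scholze and Du–Liu** [BS, Theorem 1.2; DL1, Theorem 1.1.3]. Étale realization is an equivalence from $F$-crystals in vector bundles on the absolute prismatic site of $\mathcal O_K$ to crystalline lattices. On the absolute log prismatic site it is an equivalence onto semistable lattices. It is computed by evaluating on $A_{\inf}$ and taking $\varphi$-invariants over $W(C^\flat)$.

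**Lemma 2.1.** Let $r\in W(C^\flat)$ have reduction in $\mathcal O_{C^\flat}^\times$. If $\varphi(r)/r^a\in A_{\inf}^\times$, then $r\in A_{\inf}^\times$.

*Proof.* Suppose $r=r_n(1+p^nx)$ with $r_n\in A_{\inf}^\times$; this holds for $n=1$. Reducing the hypothesis modulo $p^{n+1}$ gives $\bar x^p-a\bar x\in\mathcal O_{C^\flat}$. Hence $\bar x\in\mathcal O_{C^\flat}$, and we may pass to $n+1$. ∎

Let $\pi^\flat$ be a compatible system of $p$-power roots of $\pi$. If $a=p$, the lemma shows that $u/[\pi^\flat]\in A_{\inf}^\times$.

**Lemma 2.2.** If $T$ is a lattice in an admissible representation, then $T|_{G_\infty}\simeq T(\mathfrak M)$ for some $\mathfrak M$. If $a<p$, then $T$ comes from a Breuil–Kisin $G_K$-module.

*Proof.* Let $a<p$. Evaluate the $F$-crystal of $T$ on the prisms
$$(\mathfrak S,(E))\to(A_{\inf},\ker\theta)\to(\breve W,(p)).$$
The first map is fixed by $G_\infty$ and the composite is fixed by $G_K$. This gives (a) and (b).

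Let $a=p$. Then $h\in1+p\mathfrak S$, and the chart $n\mapsto u^n$ with $\delta_{\log}(n)=(h^n-1)/p$ makes $\mathfrak S$ a log prism over $\mathcal O_K$. Since $u/[\pi^\flat]$ is a unit, $\mathfrak S\to A_{\inf}$ is a $G_\infty$-invariant map of log prisms. Evaluate the log $F$-crystal of $T$ on it. ∎

## 3. A connection whose residues are the Sen operator

### Rings

For $s>0$ put $v_s(\sum p^i[x_i])=\inf_i(i+s\,v^\flat(x_i))$, so that $v_s\circ\varphi=v_{ps}$. For a compact interval $I\subset(0,1)$ with rational endpoints, let $B_I$ be the completion of $A_{\inf}[1/p,1/[\bar u]]$ for $v_I=\min_{s\in I}v_s$.

These rings satisfy the sheaf condition for coverings by intervals. The group $G_K$ acts isometrically, $\varphi:B_I\to B_{I/p}$ is an isometric isomorphism, and $\theta_n$ extends to $B_I$ when $p^{-n}\in I$. Put
$$\widetilde{\mathcal R}=\varinjlim_s\varprojlim_{I\subset(0,s]}B_I .$$
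The field $\widetilde{\mathcal E}^\dagger$ of overconvergent Witt vectors lies in both $\widetilde{\mathcal R}$ and $W(C^\flat)[1/p]$.

The product $\lambda=\prod_{n\ge0}\varphi^n(E/E(0))$ converges on the open unit disc. Each $\varphi^n(E)$ is a unit times an Eisenstein polynomial, so it has a single, simple zero $x_n$ among the closed points of the disc. In $B_I$, both $t$ and $\lambda$ generate $\prod_{p^{-n}\in I}\ker\theta_n$. Thus $t/\lambda\in B_I^\times$.

For $F'/F$ finite separable, let $\mathcal E_{F'}^\dagger\subset\widetilde{\mathcal E}^\dagger$ and $\mathcal R_{F'}\subset\widetilde{\mathcal R}$ be the bounded Robba ring and the Robba ring of $F'$. For $I$ close enough to $0$, depending on $F'$, the ring $\mathcal O_{F',I}$ of functions on the corresponding closed annulus is a closed subalgebra of $B_I$. The derivation $\partial=d/du$ extends to these rings and satisfies $\partial\varphi=f'\varphi\partial$. If $F'/F$ is Galois, its group acts on $\mathcal R_{F'}$, commutes with $\partial$, and has invariants $\mathcal R_F$. See [Ke, §2] for these rings.

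We use three results from [Ke, §2.8 and Theorem 6.3.3], valid for any Frobenius lift.

- **(K1)** Vector bundles on a half-open annulus over a discretely valued field are free.
- **(K2)** A $\varphi$-module over $\mathcal R_{F'}$ that becomes trivial over $\widetilde{\mathcal R}$ comes from an étale $\varphi$-module over $\mathcal E_{F'}^\dagger$.
- **(K3)** On étale $\varphi$-modules, base change is fully faithful along $\mathcal E_{F'}^\dagger\to\mathcal E_{F'}$ and along $\widetilde{\mathcal E}^\dagger\to\widetilde{\mathcal R}$.

We also use the cyclotomic $(\varphi,\Gamma)$-module of $V$ ([CC] and [Be1, §§4–5]). For $I$ close to $0$ it provides the following.

- A closed subalgebra $R_I\subset B_I$, the ring of a closed annulus with coordinate $z$ over a finite unramified extension $K_0'$ of $K_0$. We have $t=\psi(z)$ for a Laurent series $\psi$. The derivative $\psi'(z)=[\varepsilon]^{-1}d[\varepsilon]/dz$ is a nonzero element of the cyclotomic bounded Robba ring, hence a unit of $R_I$ for $I$ close to $0$.
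- A free $R_I$-module $\mathbf D_I\subset V\otimes B_I$ with $\mathbf D_I\otimes_{R_I} B_I=V\otimes B_I$. It is compatible with shrinking $I$, and $\varphi(\mathbf D_I)$ generates $\mathbf D_{I/p}$.
- A continuous derivation $\nabla$ of $R_I$ and of $\mathbf D_I$, commuting with $\varphi$, with $\nabla t=t$. All $g\in G_K$ near $1$ act as $\exp(\log\chi(g)\nabla)$. If $p^{-n}\in I$, then $\theta_n\nabla=\Theta\theta_n$ on $\mathbf D_I$.

### The construction

Fix $V$ of finite height and dimension $d$, a corresponding $\mathfrak M$, and a basis $\mathbf e$ of $\mathfrak M$. Write $\varphi(\mathbf e)=\mathbf eA$, with $A\in GL_d(\mathfrak S[1/E])$. By (1), $\mathbf e$ is a basis of $V\otimes\widetilde{\mathcal E}^\dagger$. Also by (1), for $n\geq 0$ the map $\theta_n$ identifies the fibre of $\mathfrak M$ at $x_n$, extended to $C$, with $V\otimes C$.

**Proposition 3.1.** There is $M\in\lambda^{-1}M_d(\mathcal R_F)$ such that the connection $\partial\mathbf e=\mathbf eM$ satisfies $\partial\varphi=f'\varphi\partial$, that is,
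$$f'\varphi(M)=A^{-1}MA+A^{-1}A',\tag{2}$$
and has residue $\Theta$ at $x_n$ for all large $n$.

Here the residue is the endomorphism of the fibre induced by $(\lambda/\lambda')\partial$.

*Proof.* Fix a small rational $s>0$, and put $I=[s/p,s]$ and $J=\{s/p\}$.

**Step 1: a dense subring.** Let
$$S=\bigcup_{F',\ n\gg0}\varphi^{-n}(\mathcal O_{F',I/p^n})\subset B_I .$$
This is a filtered union of closed subalgebras, which we call *stages*. We claim that $S$ is dense.

Teichmüller elements span a dense subspace of $B_I$, and the Teichmüller map is continuous. So it suffices to approximate $[x]$ for $x\in F'^\times$. An overconvergent integral lift $\tilde x\in\mathcal E^\dagger_{F'}$ of $x$ has the form $[x](1+y)$, with $v_r(y)\ge1/2$ for all small $r$. Therefore
$$\varphi^{-n}(\tilde x^{p^n})=[x](1+\varphi^{-n}y)^{p^n}\longrightarrow[x]$$
in $B_I$, which proves the claim.

It follows that $S\cap B_I^\times=S^\times$: approximate the inverse, then sum a geometric series in a stage.

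**Step 2: moving $R_I$ into $S$.** For sufficiently small $\eta\in B_I$, define
$$j_\eta(r)=\sum_{i\ge0}\frac{\eta^i}{i!}\nabla^ir\quad(r\in R_I),\qquad
\Pi_\eta(x)=\sum_{i\ge0}\frac{\eta^i}{i!}\nabla^ix\quad(x\in\mathbf D_I).$$
Then $j_\eta:R_I\to B_I$ is a continuous $K_0'$-algebra homomorphism with $j_\eta(t)=\exp(\eta)t$ and $v_I(j_\eta(z)/z-1)>0$. The map $\Pi_\eta$ is $j_\eta$-semilinear and takes a basis of $\mathbf D_I$ to a basis of $V\otimes B_I$. For small $\delta$,
$$\Pi_{\eta+\delta}(x)=\sum_{i\ge0}\frac{\delta^i}{i!}\Pi_\eta(\nabla^ix).\tag{3}$$
The same statements hold over $J$.

Choose $\tau\in S^\times$ very close to $t/\lambda$ and put $\eta=\log(\tau\lambda/t)$. By Step 1 we can make $\eta$ as small as needed. We have $j_\eta(t)=\lambda\tau$. We claim that $j_\eta(R_I)$ lies in one stage.

The element $z_\eta=j_\eta(z)$ solves $\psi(Z)=\lambda\tau$, and $\psi'(z_\eta)$ is a unit. Choose $b\in S$ with $v_I(1-b\psi'(z_\eta))>0$. By Taylor's formula,
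$$Z\longmapsto Z-b(\psi(Z)-\lambda\tau)$$
contracts a small ball about $z_\eta$ towards $z_\eta$. Start from an element $Z_0\in S$ of this ball. All iterates and their inverses lie in any stage containing $K_0'$, $b$, $\lambda\tau$ and $Z_0^{\pm1}$. That stage is closed, so it contains $z_\eta^{\pm1}$ and hence $j_\eta(R_I)$.

Enlarge the stage so that it contains $\tau^{\pm1}$, and write it as $\varphi^{-m_0}(\mathcal O_{F',I/p^{m_0}})$. We may take $F'/F$ Galois and $G_{F'}$ as small as we like. For $g\in G_{F'}$, the invariance of $\lambda\tau$ gives $g\eta=\eta-\log\chi(g)$. By (3),
$$g\,\Pi_\eta(x)=\Pi_{g\eta}(gx)=\Pi_\eta(x).\tag{4}$$

**Step 3: gluing.** For $m\ge m_0$ put
$$I_m=I/p^m,\qquad j_m=\varphi^mj_\eta,\qquad \Pi_m=\varphi^m\Pi_\eta,\qquad t_m=j_m(t)=\varphi^m(\lambda\tau).$$
Then $t_m/\lambda$ is a unit of $\mathcal O_{F',I_m}$. Let $\mathcal N_m\subset V\otimes B_{I_m}$ be the $\mathcal O_{F',I_m}$-span of $\Pi_m(\mathbf D_I)$. It is isomorphic to $j_m^*\mathbf D_I$.

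On $R_I$ we have $\nabla=(t/\psi'(z))\,d/dz$. The chain rule therefore gives $\partial j_m(r)=(\partial t_m/t_m)\,j_m(\nabla r)$. Hence
$$\partial\,\Pi_m(x)=\frac{\partial t_m}{t_m}\,\Pi_m(\nabla x)\tag{5}$$
defines a connection $\mathcal N_m\to\lambda^{-1}\mathcal N_m$.

On the circle $I_m\cap I_{m+1}=J/p^m$, the element
$$\delta_m=\varphi^m(\varphi\eta-\eta)=\log\big(t_{m+1}/(p\,t_m)\big)$$
lies in $\mathcal O_{F',J/p^m}$. Formula (3) gives
$$\Pi_{m+1}(x)=\sum_{i\geq 0}\frac{\delta_m^i}{i!}\,\Pi_m(\nabla^i\varphi x).$$
Let $\mathbf b$ be a basis of $\mathbf D_I$, fixed before choosing $\eta$. The matrix expressing $\Pi_{m+1}(\mathbf b)$ in terms of $\Pi_m(\varphi\mathbf b)$ has entries in $\mathcal O_{F',J/p^m}$ and is close to $1$. So $\mathcal N_m$ and $\mathcal N_{m+1}$ agree on the circle. Their connections also agree: differentiate the last display using (5) and the identity
$$\partial\delta_m+\partial t_m/t_m=\partial t_{m+1}/t_{m+1}.$$

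By (K1), the $\mathcal N_m$ glue to a free $\mathcal R_{F'}$-module $\mathcal N$ with $\mathcal N\otimes\widetilde{\mathcal R}=V\otimes\widetilde{\mathcal R}$, carrying a connection $\mathcal N\to\lambda^{-1}\mathcal N$. Since $\varphi\Pi_m=\Pi_{m+1}$ and $\varphi t_m=t_{m+1}$, it is a $\varphi$-module on which $\partial\varphi=f'\varphi\partial$. By (4) it is fixed by $G_{F'}$.

If $p^{-n}\in I_m$, then
$$\theta_n\Pi_m(x)=\exp(\theta_{n-m}(\eta)\Theta)\,\theta_{n-m}(x).$$
Thus $\theta_n\Pi_m(\nabla x)=\Theta\,\theta_n\Pi_m(x)$. Also $\lambda\,\partial t_m/t_m\equiv\lambda'\pmod\lambda$. So (5) yields
$$\theta_n(\lambda\,\partial y)=\theta_n(\lambda')\,\Theta\,\theta_n(y)\qquad(y\in\mathcal N_m).\tag{6}$$

**Step 4: comparison with $\mathfrak M$.** By (K2), $\mathcal N$ has an étale model $\mathcal N^\dagger$ over $\mathcal E_{F'}^\dagger$. By (K3), $\mathcal N^\dagger\otimes\widetilde{\mathcal E}^\dagger=V\otimes\widetilde{\mathcal E}^\dagger$.

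Both $\mathcal N^\dagger$ and $\mathfrak M$ are fixed by $G_{F'}$. Fontaine's equivalence therefore gives $\mathcal N^\dagger\otimes\mathcal E_{F'}=\mathfrak M\otimes\mathcal E_{F'}$ inside $V\otimes W(C^\flat)[1/p]$. By (K3) again, $\mathcal N^\dagger=\mathfrak M\otimes\mathcal E_{F'}^\dagger$.

So $\mathbf e$ is a basis of $\mathcal N$. The matrix of $\partial$ in this basis lies in $\lambda^{-1}M_d(\mathcal R_{F'})$ and satisfies (2), and also (6) for large $n$. These conditions are affine-linear in the matrix and invariant under $G_\infty$. Averaging over $\operatorname{Gal}(F'/F)$ gives $M$. ∎

## 4. The poles of the connection

**Proposition 4.1.** Suppose $(f,E)$ is not special. Then $M$ extends meromorphically to the open unit disc $\mathbb D$. At $x_0$ it has at most a simple pole, with residue $\Theta$. At $0$ it is holomorphic if $a<p$, and it has at most a simple pole with nilpotent residue if $a=p$.

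*Proof.* "Point" means closed point of $\mathbb D$ over $K_0$, and $v(x)$ denotes $v(u(x))$. Frobenius induces a $\sigma$-semilinear, finite flat map $\Phi:\mathbb D\to\mathbb D$ of degree $p$. It is ramified only at the finitely many zeros of $f'$, and
$$v(\Phi x)\ge\min(p\,v(x),\,v(x)+1).\tag{7}$$
So $v$ strictly increases along a forward orbit until the orbit reaches $0$. Along any infinite backward orbit of a nonzero point, $v$ tends to $0$.

**Step 1: continuation.** Suppose $M$ is meromorphic on $U_r=\{0<v\le r\}$, and put $r'=\min(pr,r+1)$. By (7), $\Phi^{-1}(U_{r'})\subset U_r$. Put
$$M_1=(A^{-1}MA+A^{-1}A')/f'.$$
Then $p^{-1}\operatorname{Tr}_\Phi M_1$ is meromorphic on $U_{r'}$, and by (2) it equals $M$ near the boundary. Iterating, we extend $M$ to $\mathbb D\setminus\{0\}$. By the identity theorem, (2) holds on $\mathbb D\setminus\Phi^{-1}(0)$.

If $a<p$, there is $y\ne0$ with $\Phi y=0$. For a small disc $\Delta$ about $0$, the component of $\Phi^{-1}(\Delta)$ through $y$ is finite flat over $\Delta$ and avoids $0$. The normalized trace of $M_1$ from this component extends $M$ meromorphically across $0$.

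**Step 2: propagation of poles.** Let $P$ be the set of poles of $M$. When $a=p$, we exclude $0$ from $P$.

A meromorphic differential form has a pole at $\Phi x$ exactly when its pullback has a pole at $x$. Indeed, pullback multiplies $\operatorname{ord}+1$ by the ramification index. Since $A$ is invertible away from $x_0$, equation (2) gives
$$x\in P\iff\Phi x\in P\qquad(x\ne x_0).$$
Put $Z=\{x_n:n\ge0\}$ and $P'=P\setminus Z$. As $\Phi^{-1}(x_n)=\{x_{n+1}\}$, we obtain
$$\Phi(P')\subset P',\qquad\Phi^{-1}(P')\subset P'\cup\{x_0\}.$$
By Proposition 3.1, $P'$ misses some $U_r$. Hence every infinite backward orbit of a nonzero $y\in P'$ leaves $P'$, and so passes through $x_0$. By (7), there is at most one $m$ with $\Phi^mx_0=y$. Since $\Phi$ is surjective, we conclude:
$$\text{for each nonzero }y\in P'\cup\{x_0\},\text{ there is }m\ge0\text{ with }\Phi^{-m}(y)=\{x_0\}.\tag{8}$$

**Step 3: $P'$ is empty.** Suppose first that $0\in P'$, so $a<p$. Every zero $y$ of $h$ is nonzero and lies in $P'\cup\{x_0\}$. By (8), it is the last nonzero point of the forward orbit of $x_0$. So $h$ has exactly one zero $y$, and $\Phi^{-m}(y)=\{x_0\}$ for some $m$. Thus $\varphi^m(h)$ vanishes exactly at $x_0$. It is not divisible by $p$, so Weierstrass preparation makes $(f,E)$ special. This is a contradiction, and hence $0\notin P'$.

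Now suppose $y\in P'$. The points $y_i=\Phi^iy$ lie in $P'$, so they are nonzero and pairwise distinct. By (8), $\Phi^{-1}(y_{i+1})=\{y_i\}$. For large $i$ the map $\Phi$ is unramified at $y_i$, so $\deg y_i=p\deg y_{i+1}$. This is impossible for an infinite sequence of positive integers. Hence $P\subset Z$.

**Step 4: the origin when $a=p$.** By Step 3, $M_0=uM$ is holomorphic on a punctured disc about $0$. Equation (2) reads
$$(uf'/f)\,\varphi(M_0)=A^{-1}M_0A+uA^{-1}A'.\tag{9}$$
Here $uf'/f=p+uh'/h\in p\,\mathfrak S^\times$.

Let $w_r$ be the Gauss valuation on the circle $v=r$. Since $h\in 1+p\mathfrak S$, we have $w_r\circ\varphi=w_{pr}$. So there is a constant $c_1\ge 0$ with
$$w_{pr}(M_0)\ge\min(w_r(M_0),0)-c_1$$
for all large $r$. Hence $w_{p^nr}(M_0)\ge-O(n)$. For $i\ge1$, the coefficient of $u^{-i}$ in $M_0$ then has valuation at least $ip^nr-O(n)$ for every $n$, so it vanishes. Thus $M_0$ is holomorphic at $0$. By (9), $M_0(0)$ is conjugate to $p\,\sigma(M_0(0))$, and is therefore nilpotent.

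**Step 5: the point $x_0$.** The map $\Phi^n$ is unramified at $x_n$, because $\varphi^n(E)$ has a simple zero there. The matrix $A\varphi(A)\cdots\varphi^{n-1}(A)$ is invertible at $x_n$. So $\varphi^n$ identifies the module with connection at $x_n$ with the pullback of the one at $x_0$. Since $\theta_n\varphi^n=\theta$, the assertion at $x_0$ follows from Proposition 3.1. ∎

## 5. The non-special case

If $a<p$, put $B=B_{\rm cris}$ and $B^+=B_{\rm cris}^+$, and omit the symbol $\ell$ everywhere below. If $a=p$, put $B=B_{\rm st}$ and $B^+=B_{\rm st}^+$, and let $\ell$ be a variable with
$$\partial\ell=1/u,\qquad\varphi(\ell)=p\ell+\log h .$$

Let $\mathcal H$ be the ring of functions on the closed disc $v\ge1/(ep)$, with $\varphi(E)$ inverted. It is stable under $\varphi$, and every $\varphi^i(E)$ with $i\ge1$ is a unit in it. We have $u^{ep}\in pA_{\rm cris}$ and $\varphi(E)\in pA_{\rm cris}^\times$. So there is a map
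$$\mathcal H[\ell]\to B^+,\qquad\ell\mapsto\log[\pi^\flat]+\log(u/[\pi^\flat]).$$
It extends to $\mathcal H[1/E][\ell]\to B$, because $E$ divides $t$.

Embed $B_{\rm st}$ in $B_{\rm dR}$ using the branch $\log\pi=0$. The composite map to $B_{\rm dR}$ is then Laurent expansion at $u=\pi$, with $\ell\mapsto\log(u/\pi)$. The map to $B$ commutes with $\varphi$, and its image is fixed by $G_\infty$. Up to normalization, $d/d\ell$ corresponds to the monodromy operator $N$.

The next lemma is Dwork's trick, as used in [Ki]. It holds for every $f$, and also with $K_0$ replaced by $\breve K_0$.

**Lemma 5.1.** Let $Y\in GL_d(K_0[[u]][\ell])$ have coefficients that converge near $0$. Suppose $A\varphi(Y)=YQ$ with $Q\in GL_d(K_0)$. Then $Y\in GL_d(\mathcal H[1/E][\ell])$. Moreover, $\mathbf eY$ is a $B$-basis of $V\otimes B$ and a $B^+$-basis of $\varphi(\widehat{\mathfrak M})\otimes B^+$.

*Proof.* By (7), $\varphi^n(Y)\in GL_d(\mathcal H[\ell])$ for large $n$. The matrix $\varphi(Y)$ equals $\varphi(A)\cdots\varphi^{n-1}(A)\varphi^n(Y)$ times an invertible constant matrix. So $\varphi(Y)\in GL_d(\mathcal H[\ell])$. Now use $\mathbf eYQ=\varphi(\mathbf e)\varphi(Y)$ and (1). ∎

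**Proposition 5.2.** Suppose $(f,E)$ is not special, and let $V$ and $\mathfrak M$ be as in §3.

1. There are $V'$ and $K'$ as in Theorem C. In particular, $V$ is de Rham.
2. $\Xi(\mathfrak M)=D_{\rm dR}(V)\otimes_KB_{\rm dR}^+$.
3. If $T(\mathfrak M)\subset V$ is $G_K$-stable, so is $\widehat{\mathfrak M}$. In that case, (b) holds if and only if $V$ is admissible.

*Proof.* **Horizontal sections.** Let $R=(uM)(0)$. By Proposition 4.1, $R$ is nilpotent, and $R=0$ if $a<p$. The equation $\partial Y+MY=0$ has a solution
$$Y=\Big(1+\sum_{n\ge1}Y_nu^n\Big)\exp(-R\ell).$$
Indeed, the recursion for $Y_n$ only requires inverting $n+\operatorname{ad}R$. The inverse has valuation at least $-O(1+v(n))$. Since $v(n!)\le n$, the series converges near $0$.

The $K_0$-span $D$ of $\mathbf eY$ is the space of all horizontal sections of $\mathfrak M\otimes K_0[[u]][\ell]$. It is therefore stable under $\varphi$ and $d/d\ell$. Lemma 5.1 gives
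$$V\otimes B=D\otimes_{K_0}B,\qquad\varphi(\widehat{\mathfrak M})\otimes B^+=D\otimes_{K_0}B^+,\tag{10}$$
and $D$ is fixed by $G_\infty$.

**The lattice at $x_0$.** Put $w=u-\pi$, a uniformizer of $B_{\rm dR}^+$. By analytic continuation, $\mathbf eY$ remains horizontal at $x_0$. So $\mathfrak M\otimes K((w))=D_K((w))$, with the trivial connection.

By Proposition 4.1, the lattice $\Lambda=\mathfrak M\otimes K[[w]]$ is stable under $w\,d/dw$. It therefore contains the homogeneous components of each of its elements. Hence it has a basis $w^{n_i}d_i$, where $n_i\in\mathbb Z$ and $(d_i)$ is a basis of $D_K$. By (1),
$$V\otimes B_{\rm dR}^+=\bigoplus_iB_{\rm dR}^+\,t^{n_i}d_i.\tag{11}$$
The residue of the connection is $\Theta$. So $\Theta$ acts by $n_i$ on the image of $t^{n_i}d_i$ in $V\otimes C$.

**A second Galois action.** Let $G_K$ act on $D\otimes B$ and on $D\otimes B_{\rm dR}$ through the period ring alone. This action commutes with $\varphi$ and $N$, and it preserves the lattice (11). By the fundamental exact sequence,
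$$V=(V\otimes B)^{\varphi=1,\,N=0}\cap(V\otimes B_{\rm dR}^+),$$
where $N=0$ on $B_{\rm cris}$. So the new action preserves the vector space $V$. Call the resulting representation $V'$.

By (11), $V'\otimes C=\bigoplus C(n_i)$. Thus $V'$ is continuous and has the same Sen operator as $V$. By (10) it is admissible. The two actions agree on $G_\infty$, since $G_\infty$ fixes $D$.

The elements of $\operatorname{Hom}(V,V')$ killed by its Sen operator form a subrepresentation containing the identity map. By Sen's theorem, $\mathcal I$ has finite image on this subrepresentation. So the stabilizer $H$ of the identity contains $G_\infty$ and an open subgroup of $\mathcal I$. Since $G_K=\mathcal IG_\infty$, we get $H=G_{K'}$ for a finite subextension $K'$ of $K_\infty/K$.

Return to the original action. An element of $G_K$ lies in $H$ exactly when it fixes $D$. So $D_{\rm pst}(V)=D\otimes K_0^{\rm ur}$, and $H\cap\mathcal I$ is the kernel of the action of $\mathcal I$ on this $G_K$-stable space. This kernel is normal in $G_K$, so $K'K^{\rm ur}/K$ is Galois. This proves part 1. Part 2 follows from (10).

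**Part 3.** By part 2, $\Xi(\mathfrak M)$ is $G_K$-stable. So for $g\in G_K$, the Breuil–Kisin–Fargues modules $\varphi(\widehat{\mathfrak M})$ and $g\varphi(\widehat{\mathfrak M})$ define the same pair $(T,\Xi)$. By full faithfulness they are equal. The resulting action on $\widehat{\mathfrak M}$ is continuous, being restricted from $T\otimes W(C^\flat)$.

The map $\nu$ extends to a $G_K$-equivariant map $B^+\to\breve K_0$, sending $\log[\pi^\flat]$ to $0$ when $a=p$. Base change of (10) gives an equivariant isomorphism
$$\varphi(\widehat{\mathfrak M})\otimes_\nu\breve K_0\simeq D_{\rm pst}(V)\otimes_{K_0^{\rm ur}}\breve K_0 .$$
So (b) holds exactly when $\mathcal I$ acts trivially on $D_{\rm pst}(V)$, that is, when $V$ is semistable. If $a<p$, then $V$ is potentially crystalline by part 1, so it is semistable exactly when it is crystalline. ∎

## 6. The special case

Consider the condition

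**(S)** $a<p$, and the ideal $uA_{\inf}$ is $G_K$-stable.

**Lemma 6.1.** If $(f,E)$ is special, then (S) holds.

*Proof.* The element $h$ is not a unit, so $a<p$. Let $m$ be as in Theorem B(3). For $g\in G_K$, put $r=\varphi^m(gu/u)\in W(C^\flat)^\times$. Since $EA_{\inf}$ is $G_K$-stable,
$$\varphi(r)/r^a=g(\varphi^mh)/\varphi^mh\in A_{\inf}^\times .$$
So $\bar r^{\,p-a}\in\mathcal O_{C^\flat}^\times$, and Lemma 2.1 gives $r\in A_{\inf}^\times$. ∎

**Lemma 6.2.** Assume (S), and put $\kappa(g)=\nu(gu/u)\in\breve W^\times$. Then $\kappa(g)=1$ if and only if $g\in G_\infty$. The extension $K_\infty K^{\rm ur}/K^{\rm ur}$ is abelian. Some two-dimensional representation of finite height is not Hodge–Tate.

*Proof.* Put $r=gu/u$. Applying $g$ to $\varphi(u)=u^ah(u)$ gives
$$h(u)\varphi(r)=r^ah(ru).\tag{12}$$
Suppose $\kappa(g)=1$, and put $y=r-1\in\ker\nu$. Write $h(ru)-h(u)=yub_0$ with $b_0\in A_{\inf}$. Then (12) becomes
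$$h(u)\varphi(y)=by,\qquad b=(1+r+\dots+r^{a-1})h(ru)+ub_0 .$$
We have $\nu(b)=a\,h(0)$, and $a$ is a $p$-adic unit.

If $x\in A_{\inf}$ and $\nu(x)\ne0$, then $v_s(x)=v(\nu(x))$ for all large $s$. Hence $v_{ps}(y)=v_s(y)$ for all large $s$. But $v_s(y)\to\infty$ as $s\to\infty$, because $\nu(y)=0$. So $y=0$, which means $g\in G_\infty$. The converse is clear.

The map $\kappa$ is a continuous cocycle. On $\mathcal I$ it is a homomorphism with kernel $\mathcal I\cap G_\infty$. So $K_\infty K^{\rm ur}/K^{\rm ur}$ is abelian, and $\kappa(\mathcal I)$ is an infinite pro-$p$ subgroup of $1+p\breve W$.

Applying $\nu$ to (12) gives $\sigma(\kappa)=\kappa^a$. So $\log\kappa$ is a cocycle with values in the one-dimensional unramified representation $U=\breve K_0^{\sigma=a}$. It vanishes on $G_\infty$ and has infinite image on $\mathcal I$.

Let $V$ be the corresponding extension of $\mathbb Q_p$ by $U$. It is unramified on $G_\infty$, so it has finite height: for a stable lattice $T$, take $\mathfrak M=\mathfrak S\otimes_{W(k)}(T\otimes\breve W)^{G_\infty}$. The Sen operator of $V$ is nilpotent, and it is nonzero by Sen's theorem. So $V$ is not Hodge–Tate. ∎

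**Lemma 6.3.** If $K_\infty K^{\rm ur}/K^{\rm ur}$ is abelian, then $\mathcal I$ stabilizes $\breve{\mathfrak S}=\breve W[[u]]$, and (S) holds.

*Proof.* Following an idea of Cais and Davis [CD], put
$$\mathbf A=\{x\in A_{\inf}:\theta_n(x)\in\breve K_n\text{ for all }n\ge0\}.$$
This ring contains $\breve{\mathfrak S}$ and satisfies $\mathbf A\cap pA_{\inf}=p\mathbf A$. By hypothesis it is $\mathcal I$-stable.

Since $\theta_n(\breve{\mathfrak S})=\mathcal O_{\breve K_n}$, any $x\in\mathbf A$ lies in $\breve{\mathfrak S}+\varphi^n(E)A_{\inf}$ for all $n$. So $\bar x\in\bar k[[\bar u]]+\bar u^{ep^n}\mathcal O_{C^\flat}$ for all $n$, and hence $\bar x\in\bar k[[\bar u]]$. Thus $\mathbf A=\breve{\mathfrak S}+p\mathbf A$. By completeness, $\mathbf A=\breve{\mathfrak S}$.

It follows that $\mathcal I$ stabilizes $u\breve{\mathfrak S}=\breve{\mathfrak S}\cap\ker\nu$. So $G_K=\mathcal IG_\infty$ stabilizes $uA_{\inf}$.

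Suppose $a=p$. For $n\ge0$, the element $\theta\varphi^n(u)$ lies in $K$ and has valuation $p^n/e$. So for $g\in\mathcal I$, the series $gu-u\in\breve{\mathfrak S}$ is killed by every $\theta\varphi^n$, and has infinitely many zeros. Thus $gu=u$ for all $g\in\mathcal I$. This is impossible, since $K_\infty/K$ is ramified. ∎

The next argument is the standard one for Wach modules [Wa, Be2, KR].

**Proposition 6.4.** Suppose $(f,E)$ is special and $\mathfrak M$ is a Breuil–Kisin $G_K$-module. Then $V=T(\mathfrak M)[1/p]$ is crystalline, and $\Xi(\mathfrak M)=D_{\rm dR}(V)\otimes_KB_{\rm dR}^+$.

*Proof.* By the three lemmas, the abelian group $\Gamma=\mathcal I/(\mathcal I\cap G_\infty)$ acts on $\breve{\mathfrak S}$, with $g(u)\equiv\kappa(g)u\pmod{u^2}$.

For $g\in\mathcal I$, write $g\mathbf e=\mathbf eX_g$ with $X_g\in GL_d(A_{\inf})$. Both $\mathbf e$ and $g\mathbf e$ are fixed by $\mathcal I\cap G_\infty$, and both span étale $\varphi$-modules over $\breve{\mathcal O}_{\mathcal E}$. By Fontaine's equivalence over $\breve K$, these spans coincide. So $X_g$ has entries in $\breve{\mathcal O}_{\mathcal E}\cap A_{\inf}=\breve{\mathfrak S}$. By (b), $X_g\equiv1\pmod u$.

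Choose $\gamma\in\Gamma$ with $1\ne\kappa(\gamma)\in1+p^2\breve W$. The equation $X_\gamma\gamma(Y)=Y$ has a unique solution $Y=1+\sum_{n\geq 1} Y_nu^n$ over $\breve K_0[[u]]$. Indeed, it expresses $(1-\kappa(\gamma)^n)Y_n$ as an integral combination of earlier coefficients. Since
$$v(1-\kappa(\gamma)^n)=v(n)+v(1-\kappa(\gamma)),$$
the series $Y$ converges near $0$.

The $\breve K_0$-span of $\mathbf eY$ is $(\mathfrak M\otimes\breve K_0[[u]])^{\gamma=1}$. It is therefore stable under $\varphi$ and $\Gamma$. It injects into the fibre at $0$, so $\Gamma$ fixes it.

The group $\Gamma$ preserves the discs about $0$ and the ideals $(E)$ and $(\varphi E)$. So it acts on $\breve{\mathcal H}[1/E]$, compatibly with the map to $B_{\rm cris}$. By Lemma 5.1, $\mathbf eY$ is an $\mathcal I$-invariant basis of $V\otimes B_{\rm cris}$ that spans $\Xi(\mathfrak M)$. Crystallinity can be checked over $\breve K$, and $D_{\rm dR}$ commutes with this base change. Both assertions follow. ∎

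## 7. Proofs of the main results

**Proof of Theorem B.** Lemmas 6.1 and 6.2 give (3)⇒(2). Lemmas 6.3 and 6.2 give (2)⇒(1). Proposition 5.2 gives (1)⇒(3). ∎

**Proof of Theorem C.** Necessity is Proposition 5.2(1). Sufficiency follows from Lemma 2.2, because $G_\infty\subset G_{K'}$. ∎

**Proof of Theorem A.** Let $\mathfrak M$ be a Breuil–Kisin $G_K$-module and $V=T(\mathfrak M)[1/p]$. By Propositions 5.2 and 6.4, $V$ is admissible and $\Xi(\mathfrak M)=D_{\rm dR}(V)\otimes B_{\rm dR}^+$.

The functor is faithful by (1). Let $\alpha:T(\mathfrak M_1)\to T(\mathfrak M_2)$ be $G_K$-equivariant. It respects the lattices $\Xi$, so it maps $\widehat{\mathfrak M}_1$ into $\widehat{\mathfrak M}_2$. By Fontaine's equivalence, it also maps $\mathfrak M_1$ into $\mathfrak M_2\otimes\mathcal O_{\mathcal E}$. Since $\mathcal O_{\mathcal E}\cap A_{\inf}=\mathfrak S$, it maps $\mathfrak M_1$ into $\mathfrak M_2$. So the functor is full.

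If $a<p$, essential surjectivity is Lemma 2.2. If $a=p$, then $(f,E)$ is not special. Lemma 2.2 provides $\mathfrak M$, and Proposition 5.2(3) makes it a Breuil–Kisin $G_K$-module with the required lattice. ∎

**Proof of Corollary D.** Put $L_n=K_nK^{\rm ur}$. The different of $L_n/L_{n-1}$ is generated by
$$f'(\pi_n)=p\,\pi_n^{j-1}(j+\pi_n^{p-j}).$$
Its exponent is $ep^n+j-1$, which by hypothesis is not divisible by $p-1$. In a cyclic totally ramified extension of degree $p$, the exponent of the different is divisible by $p-1$. So no $L_n/L_{n-1}$ is Galois. By Theorem B, $(f,E)$ is not special.

Suppose a field $K'\ne K$ occurs in Theorem C. Then $K'K^{\rm ur}/K^{\rm ur}$ is a nontrivial Galois $p$-extension, so it contains a cyclic subextension $L$ of degree $p$. Let $n$ be minimal with $L\subset L_n$. Then $L_n=LL_{n-1}$ is Galois over $L_{n-1}$, a contradiction. Hence $K'=K$. Since $a=j<p$, admissible means crystalline, and the corollary follows from Theorem C. ∎
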